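# Preferential attachment with information filtering: exact degree distribution, largest degrees and the threshold for Barabási–Albert behavior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a growing tree in which each new node samples $m$ existing nodes uniformly and attaches preferentially within the sample. Earlier descriptions of this model rest on continuum or mean-field approximations. We prove that its nonlinear master equation has a unique solution. The cumulative tail is asymptotic to a constant times $k^{-2(m-1)/(m+1)}(m/(m+1))^k$, so mean-field theory gives the correct exponents, although its amplitude is always too small. This solution describes a network of $n$ nodes up to the largest degrees, uniformly in $m$. The largest degrees themselves undergo a transition at $m\asymp\log n$, from Poisson statistics to statistics governed by the oldest nodes, and we find the limit law throughout the transition. Finally, the whole network is asymptotically indistinguishable from the Barabási–Albert tree when $m\gg n^{3/4}$. When $m\ll n^{3/4}$, a single unlabelled snapshot reveals the filtering.

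*Keywords:* Information filtering; Master equation; Degree distribution; Maximum degree

## 1. Introduction

Many social, technological and biological networks contain nodes whose degree is far above the average. These hubs strongly influence processes such as epidemic spreading [1], which makes the tail of the degree distribution a central object of network theory. The Barabási–Albert (BA) model [2] explains hubs by growth with preferential attachment. Taken literally, however, its rule requires each newcomer to compare the degrees of all existing nodes.

Mossa, Barthélémy, Stanley and Amaral [3] weakened this requirement by letting the newcomer see only a random subset of the network, and they observed a truncated power law in simulations. A similar rule defines the local-world model [4]. For subsets of fixed size $m$, Štefančić and Zlatić [5] derived a nonlinear master equation and solved it by numerical iteration. A continuum approximation led them to a cumulative distribution proportional to $k^{-a_m}e^{-k/m}$, with $a_m$ close to 2 for large $m$. They attributed the discrepancies at the largest degrees to finite size.

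The closest later work is that of Carletti, Gargiulo and Lambiotte [6]. They replaced the degree sum of the other sampled nodes by its mean and solved the resulting linear recursion. In cumulative form their solution is

$$
\bar Q_k=\Big(\frac m{m+1}\Big)^{k-1}\frac{\Gamma(k)\Gamma(1+a)}{\Gamma(k+a)},\qquad a=\frac{2(m-1)}{m+1}. \tag{1}
$$

They also found that the BA degree distribution returns whenever the subset size diverges, and concluded that the network then grows as in the BA model.

Neither treatment controls its approximations. We know of no proof that the nonlinear equation has a unique solution, or that the network converges to it. The extreme degrees are understood at the two ends of the family, uniform attachment [7] and the BA tree [8]. Rules that select by rank within a sample have also been analyzed [9–11], but they lead to different equations.

In this paper we treat the model without approximation and for all $m\ge2$. We determine the stationary distribution and its deviation from (1) (Result 1). We prove that it holds in a finite network at every degree for which it predicts many nodes (Result 2). We then find the law of the remaining, largest degrees, which changes character at $m\asymp\log n$ (Result 3). Lastly, we show that a diverging subset size does not suffice to reproduce the BA tree, the correct threshold being $m\asymp n^{3/4}$ (Result 4).

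## 2. Model

Growth starts from a fixed tree with $t_0\ge3$ nodes, called the core. Time is the number of nodes, so node $v>t_0$ arrives at time $v$. Node $t+1$ draws a uniform subset of $\min(m,t)$ existing nodes, where $m\ge2$. It links to one member of the subset, chosen with probability proportional to degree. For $m\le t_0$ this is the model of [5], and for $m\ge n$ it is the BA model up to time $n$. The value of $m$ is constant during growth, but in limits $n\to\infty$ it may depend on the final size $n$.

We write $d_v(t)$ for the degree of $v$, $N_k(t)$ for the number of nodes of degree at least $k$, and $M_t$ for the maximum degree. We also put $U_r(t)=\sum_v d_v(t)^r$. Unless stated otherwise, positive constants $c,C$ depend only on the core, and in particular **not on $m$**.

Given the tree at time $t\ge m$, a specified node of degree $k$ is selected with probability

$$
\pi_t(k)=\frac mt\,\mathbb E\frac{k}{k+S'},\qquad \mathbb ES'=2(m-1)-\frac{(m-1)k}{t-1}. \tag{2}
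$$

Here $S'$ is the degree sum of a uniform $(m-1)$-subset of the other nodes. For $t<m$ the same formula holds with $m$ replaced by $t$.

Two consequences of (2) will be needed. Let $z_t=N_2(t)/t$ be the fraction of non-leaves. Then

$$
\tfrac12\le t\pi_t(1)\le1-\tfrac14z_t. \tag{3}
$$

The lower bound is Jensen's inequality. For the upper bound, let $B$ count the non-leaves among the other sampled nodes. Then $m/(1+S')\le m/(m+B)\le1-B/(2m)$, and $\mathbb EB\ge(m-1)z_t$.

The second consequence concerns the departure from linear attachment, $\beta_t(k)=k\pi_t(1)-\pi_t(k)$. It vanishes for $t\le m$. For $t>m$, compare a leaf with a node of degree $k\ge2$. The subsets containing both contribute nothing to $\beta_t(k)$, so

$$
\beta_t(k)=k\,\frac{m(t-m)}{t(t-1)}\,\mathbb E\frac{k-1}{(1+S'')(k+S'')},
$$

where $S''$ is the degree sum of $m-1$ of the remaining $t-2$ nodes. The last fraction is convex and decreasing in $S''$, and $\mathbb ES''\le2(m-1)$. Hence

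$$
\beta_t(k)\ge0\ \text{ always},\qquad \beta_t(k)\ge\frac{k(k-1)}{4t(k+2m)}\ \text{ for }t\ge2m. \tag{4}
$$

For the BA tree with the same core, it is known [8,12,13] that the limits

$$
\xi_v=\lim_{t\to\infty}d_v(t)/\sqrt t \tag{5}
$$

exist almost surely, are positive, and have laws without atoms. In that model the sum $F=\sum_vd_v(d_v+1)(d_v+2)$ has conditional mean increment $3F/(2t-2)+6$. Therefore

$$
\mathbb E_{\rm BA}U_3(t)\le Ct^{3/2}. \tag{6}
$$

We shall also use the following classical inequalities.

- **Hoeffding [14].** The mean of a convex function of a sample sum is no larger for sampling without replacement than with replacement.
- **Von Bahr–Esseen [15].** For independent centered variables and $1\le\gamma\le2$, one has $\mathbb E|\sum X_i|^\gamma\le2\sum\mathbb E|X_i|^\gamma$.
- **Burkholder–Rosenthal [16].** For $r\ge2$, a martingale $R$ started at zero with predictable quadratic variation $\langle R\rangle$ satisfies $\mathbb E\max|R|^r\le C_r(\mathbb E\langle R\rangle^{r/2}+\sum\mathbb E|\Delta R|^r)$. Moreover, the compensator $\tilde J$ of a counting process $J$ satisfies $\mathbb E\tilde J^3\le C\,\mathbb EJ^3$.

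## 3. Theoretical treatment

We begin with the stationary equation. Let $\mathcal Q$ be the set of summable sequences $q=(q_k)_{k\ge2}$ with $1\ge q_2\ge q_3\ge\dots\ge0$, equipped with the $\ell^1$ norm. With $q_1=1$, such a sequence is the cumulative distribution $q_k=\mathbb P(D\ge k)$ of a degree $D$. This degree has probabilities $p_k=q_k-q_{k+1}$ and mean $1+\|q\|$. Let $S$ be the sum of $m-1$ independent copies of $D$, and put

$$
\lambda_k(q)=m\,\mathbb E\frac k{k+S},\qquad \Phi(q)_{k+1}=p_k\lambda_k(q),\qquad k\ge1. \tag{7}
$$

In the notation of [5], $\lambda_k=kf_m(k)$. After summation over degrees, the stationary master equation of that paper reads

$$
q=\Phi(q). \tag{8}
$$

The number $\Phi(q)_{k+1}$ is the probability that a preferential choice among $m$ independent degrees falls on the value $k$. These numbers sum to one, so any distribution solving (8) has mean 2. From (7) and the argument for (3),

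$$
\lambda_k(q)\le m,\qquad \lambda_k(q)\le k\lambda_1(q),\qquad \lambda_1(q)\le1-q_2/4. \tag{9}
$$

The key observation is that the damped map $T_h=(1-h)I+h\Phi$, with $0<h\le1/(m+1)$, contracts distances between distributions of equal mean. This map moves mass $hp_k\lambda_k$ from degree $k$ to degree $k+1$, and mass $hp_k$ from degree $k$ to degree 1. Since $h(1+\lambda_k)\le1$, it preserves $\mathcal Q$. It also preserves the condition $\|q\|=1$.

Take $q,q'\in\mathcal Q$ and put $y=q-q'$, with $y_1=0$. Each component of $\Phi$ is a bounded $m$-linear form in $(p_j)$. Along the segment from $q'$ to $q$, the derivative of $\Phi_{k+1}$ is therefore

$$
\sum_{j\ge1}(y_j-y_{j+1})\Big(\lambda_k\mathbf 1_{j=k}+m\,\mathbb E\frac{k\nu_k}{j+S}\Big)
=\lambda_k(y_k-y_{k+1})-\sum_{j\ge2}b_{kj}y_j .
$$

Here $\nu_k$ counts the terms of $S$ equal to $k$, and

$$
b_{kj}=m\,\mathbb E\frac{k\nu_k}{(S+j-1)(S+j)} .
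$$

The coefficients $b_{kj}$ decrease in $j$. Since $\sum_kk\nu_k=S$, they satisfy $\sum_kb_{kj}=\lambda_j-\lambda_{j-1}$. Write $g=\lambda_2-\lambda_1$. Component $k+1$ of the derivative of $T_h$ can be arranged as

$$
\Big[(1-h-h\lambda_k)y_{k+1}+h\lambda_ky_k+h\sum_{j\ge2}(b_{k2}-b_{kj})y_j\Big]-hb_{k2}\sum_{j\ge2}y_j .
$$

The bracket defines a matrix with nonnegative entries. Its $j$th column sums to

$$
(1-h-h\lambda_{j-1})+h\lambda_j+h(g-\lambda_j+\lambda_{j-1})=1-h(1-g).
$$

Now $g=m\,\mathbb E[S/((S+1)(S+2))]$. The fraction is nonincreasing on the positive integers and $S\ge m-1$, so $g\le(m-1)/(m+1)$. Also $g\le\lambda_1$, and by (9) the average of $\lambda_1$ over the segment is at most $1-q_2'/8$. Integration over the segment gives

$$
T_hq-T_hq'=Ay-hb\sum_jy_j, \tag{10}
$$

where the matrix $A$ and the vector $b$ satisfy

$$
\|A\|\le1-h\max\Big\{\frac2{m+1},\frac{q_2'}8\Big\},\qquad \|A-(1-h)I\|\le(2m+1)h,\qquad\|b\|\le1. \tag{11}
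$$

On the complete set $\{q\in\mathcal Q:\|q\|=1\}$ the last term of (10) vanishes. By Banach's theorem, *equation (8) has exactly one solution $Q$*. From now on $\lambda_k$, $D$ and $S$ refer to $Q$. Equation (8) gives

$$
Q_k=\prod_{j=1}^{k-1}\frac{\lambda_j}{1+\lambda_j}. \tag{12}
$$

Put $\bar S=2(m-1)$ and $\bar\lambda_k=mk/(k+\bar S)$. The product (12) formed with $\bar\lambda_j$ is the mean-field solution (1). The relative error of the mean-field rates is

$$
\delta_k:=\frac{\lambda_k}{\bar\lambda_k}-1=\mathbb E\frac{\bar S-S}{k+S}=\mathbb E\frac{(S-\bar S)^2}{(k+\bar S)(k+S)}>0. \tag{13}
$$

The inequality is strict because $0<Q_2<1$. It follows that $\lambda_k\ge1/2$ and $Q_{k+1}\ge Q_k/3$. In particular $Q_2\ge1/3$, so (9) gives $\lambda_k\le11k/12$, and (12) gives $Q_k\le Ck^{-12/11}$. Fix $\gamma=1.01$. Then $\mathbb ED^\gamma\le C$, and the von Bahr–Esseen inequality yields

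$$
\delta:=\sup_k\delta_k\le\mathbb E|S-\bar S|/m\le Cm^{1/\gamma-1}. \tag{14}
$$

We next connect the stationary rates with the growing network. Let

$$
\varepsilon_t=\max_k\big|t\pi_t(k)/\lambda_k-1\big|,
$$

where the maximum is over the degrees present at time $t$. Our aim is a bound on $\mathbb E\varepsilon_t$ that does not depend on $m$.

A moment estimate comes first. Suppose that $t\ge2t_0$ and $z_t<1/10$. Since $N_2$ is nondecreasing, $z_s<1/5$ for all $t/2\le s<t$. By (3), each of these steps then increased $N_2$ with conditional probability at least $2/5$, although the total increase was less than $t/10$. Azuma's inequality gives $\mathbb P(z_t<1/10)\le Ce^{-ct}$.

By (4) and the inequality $(d+1)^\gamma-d^\gamma\le\gamma d^{\gamma-1}+\gamma$, the conditional mean increment of $U_\gamma$ is at most $\gamma\pi_t(1)U_\gamma+3$. When $z_t\ge1/10$, (3) gives $\gamma\pi_t(1)\le0.99/t$. On the exceptional event we use $U_\gamma\le(2t)^\gamma$. Thus $\mathbb EU_\gamma(t+1)\le(1+0.99/t)\mathbb EU_\gamma(t)+C$, and

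$$
\mathbb EU_\gamma(t)\le Ct. \tag{15}
$$

For $t\ge m$, combine (2) with the Hoeffding and von Bahr–Esseen inequalities and with $k\le U_\gamma^{1/\gamma}$. This gives

$$
\Big|\frac{t\pi_t(k)}{\bar\lambda_k}-1\Big|\le\frac{\mathbb E|S'-\mathbb ES'|}m+\frac k{t-1}
\le C\Big(\frac{U_\gamma(t)}t\Big)^{1/\gamma}\min(m,t)^{1/\gamma-1}.
$$

For $t<m$ the ratio on the left equals $\frac t{t-1}\big(1+\frac{k-2}{2m}\big)=1+O(k/t)$, so the final bound still holds. With (14) and (15) we obtain

$$
\mathbb E\varepsilon_t\le C\min(m,t)^{1/\gamma-1}. \tag{16}
$$

At times much larger than $m$ we use the contraction instead. Let $q_k(t)=N_k(t)/t$, and let $e_{t+1}$ be the unit vector at the new degree of the selected node. With $h=1/(t+1)$,

$$
q(t+1)=(1-h)q(t)+he_{t+1}.
$$

Let $t\ge t_1=\max(m,t_0)$, and let $\mathbb E_t$ denote expectation given the history up to time $t$. A sample of size $m$ drawn with replacement contains a repetition with probability at most $m^2/(2t)$. Hence $\mathbb E_te_{t+1}=\Phi(q(t))+r_t$ with $\|r_t\|\le m^2/t$.

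As is usual in stochastic approximation, we subtract the averaged noise

$$
w(t)=\frac1t\sum_{s=t_1}^{t-1}(e_{s+1}-\mathbb E_se_{s+1}).
$$

Orthogonality of martingale increments gives $\mathbb E\sum_kw_k^2\le1/t$. The coordinates $k\le K$ therefore contribute at most $\sqrt{K/t}$ to $\mathbb E\|w\|$. A sample contains a node of degree at least $K$ with probability at most $2m/K$, so the other coordinates contribute at most $4m/K$. Taking $K=\lceil t^{1/3}\rceil$ gives $\mathbb E\|w(t)\|\le Cmt^{-1/3}$.

Put $x(t)=q(t)-Q-w(t)$. Since $\sum_{k\ge2}(q_k(t)-Q_k)=-2/t$, equation (10) with $q'=Q$ gives

$$
x(t+1)=Ax(t)+\big(A-(1-h)I\big)w(t)+hr_t+2hb/t.
$$

By (11) and $Q_2\ge1/3$,

$$
\mathbb E\|x(t+1)\|\le\Big(1-\frac1{24(t+1)}\Big)\mathbb E\|x(t)\|+Cm^2t^{-4/3}.
$$

Iterating from $\|x(t_1)\|\le2$, we find

$$
\mathbb E\|q(t)-Q\|\le Cm^2t^{-1/24}. \tag{17}
$$

To pass from distributions to rates, note that on $s\ge m-1$ the function $mk/(k+s)$ is bounded by $2\lambda_k$ and has Lipschitz constant at most $2\lambda_k/(m-1)$. The sample in (2) can be coupled with $m-1$ independent draws from $q(t)$, with failure probability at most $m^2/t$. Under the quantile coupling, each such draw differs from a draw from $Q$ by $\|q(t)-Q\|$ in mean absolute value. Therefore $\varepsilon_t\le2m^2/t+2\|q(t)-Q\|$. Using (16) for $t\le m^{96}$ and (17) for $t>m^{96}$, we arrive at

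$$
\mathbb E\varepsilon_t\le Ct^{-c}\qquad\text{for all }m\ge2,\ t\ge t_0. \tag{18}
$$

The last tool turns (18) into information about individual nodes. It adapts the exponential embedding used for urns and preferential attachment trees [17,18]. Give each node $v$ independent unit exponential variables $\zeta_{v,j}$, $j\ge1$. While the tree has $t$ nodes, a node $v$ of degree $j$ uses up $\zeta_{v,j}$ at speed $t\pi_t(j)$. The first node to exhaust its variable receives the next link.

By lack of memory, this construction generates our model. The speeds sum to $t$, so stage $t$ lasts a time $\eta_t/t$, where the $\eta_t$ are independent unit exponentials, independent of the sequence of trees. For a node present at time $s$, define its clock

$$
H_v(s,n)=\sum_{t=s}^{n-1}\frac{\eta_t}t\,\frac{t\pi_t(d_v(t))}{\lambda_{d_v(t)}} .
$$

Define also

$$
\rho_s=\sup_{s\le s'\le n}\Big|\sum_{t=s'}^{n-1}\frac{\eta_t}t-\log\frac n{s'}\Big|+\sum_{t\ge s}\frac{\eta_t\varepsilon_t}t,
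$$

with the supremum taken over both $s'$ and $n$. Doob's inequality and (18) show that, for some $c_1\in(0,1/2]$,

$$
|H_v(s',n)-\log(n/s')|\le\rho_s\quad(s\le s'\le n,\ v\le s'),\qquad \mathbb E\rho_s\le Cs^{-c_1}. \tag{19}
$$

Fix $k$ and $n$. Let $t_v=\max(v,t_0)$ and $W_v=\sum_{j=d_v(t_v)}^{k-1}\zeta_{v,j}/\lambda_j$. By construction, for $v\le n$,

$$
d_v(n)\ge k\iff W_v\le H_v(t_v,n). \tag{20}
$$

Put $\mu=nQ_k$ and $Y_v=e^{-W_v}/Q_k$. For $v>t_0$ the $Y_v$ are independent and identically distributed, and (12) says exactly that $\mathbb EY_v=1$. We write $Y$ for one of them. For core nodes, $\mathbb EY_v\le C$.

For $s\ge t_0$ and $\theta>0$, define the sums of independent indicators

$$
N^\pm=\sum_{v>s}\mathbf 1\{v\le e^{\pm\theta}\mu Y_v\},\qquad \mathbb EN^\pm=\mathbb E\big(\lfloor e^{\pm\theta}\mu Y\rfloor-s\big)_+ . \tag{21}
$$

Since $\mu Y_v\le n$, only nodes $v\le n$ contribute to $N^-$. Equations (19) and (20) now give

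$$
N^-\le\#\{s<v\le n:\ d_v(n)\ge k\}\le N^+\qquad\text{on }\{\rho_s\le\theta\}. \tag{22}
$$

For every node, including those of the core, they also give

$$
d_v(n)\ge k\ \Longrightarrow\ v\le e^{\rho_{t_0}}\mu Y_v . \tag{23}
$$

## 4. Results

We first evaluate the stationary distribution. By (12) and (13),

$$
\frac{Q_k}{\bar Q_k}=\prod_{j<k}\Big(1+\frac{\delta_j}{1+\lambda_j}\Big). \tag{24}
$$

For fixed $m$, the bound $\lambda_j\le m$ shows that $D$ has finite variance. Hence $\delta_j=O(j^{-2})$, and the product increases to a finite limit $K_m>1$.

To find $K_m$ for large $m$, write the Gamma ratio in (1) as $\frac2{k(k+1)}\prod_{j<k}\frac{j+2}{j+a}$. Since $2-a=4/(m+1)$, this gives, uniformly in $k$,

$$
\bar Q_k=\frac{2\,k^{4/(m+1)}}{k(k+1)}\Big(1+\frac1m\Big)^{-k}e^{O(1/m)}. \tag{25}
$$

Bernoulli's inequality gives $1+1/\lambda_j\ge(1+1/\bar\lambda_j)^{1/(1+\delta)}$, so $\bar Q_k\le Q_k\le\bar Q_k^{1/(1+\delta)}$. By (14), $\delta\log m\to0$. Consequently $Q_k\sim\bar Q_k$ uniformly for $k\le m$, while $Q_k\le Cm^{-2}e^{-ck/m}$ for $k>m$. Summation yields

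$$
\mathbb ED^2=\sum_k(2k-1)Q_k\sim4\log m,\qquad \mathbb ED^3=O(m).
$$

Thus $\operatorname{Var}S\sim4m\log m$, and the Burkholder–Rosenthal inequality gives $\mathbb E|S-\bar S|^3=O(m^2)$. Inserting these in (13), we obtain, uniformly in $j$,

$$
\delta_j=\frac{\operatorname{Var}S+O(\mathbb E|S-\bar S|^3/m)}{(j+\bar S)^2}\sim\frac{4m\log m}{(j+\bar S)^2}.
$$

Since $1+\bar\lambda_j=(m+1)(j+a)/(j+\bar S)$, equation (24) gives

$$
\log K_m\sim4\log m\sum_{j\ge1}\frac1{(j+a)(j+\bar S)}\sim\frac{2\log^2m}m .
$$

We have proved the following.

**Result 1.** *For every $m\ge2$ the master equation has a unique solution $Q$ among probability distributions. The ratio $Q_k/\bar Q_k$ increases strictly from 1 to a finite limit $K_m$, and*

$$
Q_k\sim K_m\Gamma(1+a)\,k^{-a}\Big(\frac m{m+1}\Big)^{k-1}\qquad(k\to\infty).
$$

*As $m\to\infty$, $K_m=1+(2+o(1))\log^2m/m$. Uniformly in $k\ge1$ and $m\ge2$,*

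$$
Q_k=\frac{2\,k^{4/(m+1)}}{k(k+1)}\Big(1+\frac1m\Big)^{-k}e^{O(\log^2m/m)}. \tag{26}
$$

This confirms the two exponents predicted in [6] and corrects the amplitude. It also gives the range of validity of the form found in [5]. When $k,m\to\infty$, equation (26) shows that $Q_k\sim2k^{-2}e^{-k/m}$ if and only if $k=o(m^2)$.

We turn to finite networks. Suppose that $\mu=nQ_k$ is large, and use (22) with $s=\lceil\sqrt\mu\,\rceil$ and $\theta=\mu^{-c_1/4}$. By (19), $N^-\le N_k(n)\le N^++s$ except with probability $C\mu^{-c_1/4}$. By (21), the mean of $N^\pm$ lies within $s+1$ of $e^{\pm\theta}\mu$, and its variance is at most $e\mu$. Chebyshev's inequality therefore concentrates $N_k(n)$ around $\mu$.

If instead $\mu<1$, then (23) gives $\mathbb P(N_k(n)>0)\le\mathbb P(\rho_{t_0}>u)+Ce^u\mu$ for every $u>0$. We take $u=\frac12\log(1/\mu)$ and apply Markov's inequality. Together the two cases give the second result.

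**Result 2.** *There are $c,C>0$, depending only on the core, such that for all $m\ge2$, $n\ge t_0$ and $k\ge1$, with $\mu=nQ_k$,*

$$
\mathbb P\Big(\Big|\frac{N_k(n)}{\mu}-1\Big|>\mu^{-c}\Big)\le C\mu^{-c}\quad(\mu\ge1),\qquad
\mathbb P\big(N_k(n)>0\big)\le\frac C{\log(1/\mu)}\quad(\mu<1).
$$

Finite-size effects are thus confined to degrees at which the stationary law predicts a bounded number of nodes. Since $Q_{k+1}\ge Q_k/3$, the quantity $\log(nQ_{M_n})$ is bounded in probability. By (26) this means that, uniformly in $m$,

$$
M_n\log(1+1/m)+a\log M_n=\log n+O_{\mathbb P}(1). \tag{27}
$$

For fixed $m$ we get $M_n=(\log n-a\log\log n)/\log(1+1/m)+O_{\mathbb P}(1)$.

Let us now examine these largest degrees. Let $n\to\infty$, with $m$ and $k$ depending on $n$ in such a way that

$$
nQ_k\to\mu_0\in(0,\infty),\qquad \frac{\log n}m\to\sigma^2\in[0,\infty]. \tag{28}
$$

In this derivation constants may also depend on the sequence. By (26), $k\log(1+1/m)+a\log k=\log n+O(1)$. Hence $k\to\infty$ and $k\le(m+1)(\log n+C)$. If $\sigma>0$, then $\log k=o(\log n)$, so $k\log(1+1/m)\sim\log n$. In every case $k/m^2\to\sigma^2$.

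Consider first $\sigma=\infty$. Since $\lambda_j\le m$,

$$
\mathbb E\sqrt Y=\prod_{j<k}\Big(1-\frac1{(2\lambda_j+1)^2}\Big)^{1/2}\le\exp\Big(-\frac{k-1}{2(2m+1)^2}\Big)\to0 .
$$

Thus $Y\to0$ in probability. The same holds for core nodes, for which only boundedly many factors change.

Fix $s$ and $\theta$. By (23), with probability tending to one no node $v\le s$ reaches degree $k$. The largest success probability in (21) tends to zero. Moreover,

$$
|\mathbb EN^\pm-e^{\pm\theta}\mu|\le\mathbb E\min(e^\theta\mu Y,s+1)\to0 .
$$

Therefore $N^\pm$ converge to Poisson variables of means $e^{\pm\theta}\mu_0$. Letting $s\to\infty$ and then $\theta\to0$ in (22), we see that $N_k(n)$ is asymptotically Poisson with mean $\mu_0$.

Consider next $\sigma<\infty$. Now $m\to\infty$ and $(\log k)/m\to0$. By (14), $1/\lambda_j\sim1/m+2/j$ uniformly in $j$. For every fixed $d$ it follows that

$$
\Lambda_d:=\sum_{j=d}^{k-1}\lambda_j^{-2}\to\sigma^2+4\sum_{j\ge d}j^{-2}. \tag{29}
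$$

In particular $\mathbb EY^2=\prod_{j<k}\big(1+\frac1{\lambda_j(\lambda_j+2)}\big)\le e^{\Lambda_1}\le C$. By (22) with $\theta=1$, for $r\ge t_0$,

$$
\mathbb P(d_v(n)\ge k\text{ for some }v>r)\le\mathbb P(\rho_r>1)+C\sum_{v>r}v^{-2}\le Cr^{-c_1}. \tag{30}
$$

It remains to treat the first $r$ nodes. Fix $s\ge r$. For large $n$ we have $m\ge s$, so the tree at time $s$ is exactly a BA tree. Condition on it, and let $\zeta'_{v,j}$ be the unused parts of the exponential variables. They are again independent unit exponentials. With $d=d_v(s)$, define the conditionally independent variables

$$
Y'_v=\frac{Q_d}{Q_k}\exp\Big(-\sum_{j=d}^{k-1}\frac{\zeta'_{v,j}}{\lambda_j}\Big).
$$

The criterion (20), restarted at time $s$, says that $d_v(n)\ge k$ exactly when

$$
\frac{\mu Y_v'}{sQ_d}\ge\frac ns\,e^{-H_v(s,n)} . \tag{31}
$$

The right side lies between $e^{-\rho_s}$ and $e^{\rho_s}$.

The variable $\log Y'_v$ is a sum of independent terms, with total variance $\Lambda_d$ and mean $-\frac12\Lambda_d(1+O(1/\lambda_d))$. The centered absolute third moments of the terms sum to $O(\Lambda_d/\lambda_d)$. As $n\to\infty$ we have $\lambda_d\to d/2$ and $Q_d\to2/(d(d+1))$.

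Now let $s\to\infty$. By (5), $d\to\infty$ and $d(d+1)/(2s)\to\xi_v^2/2$. Apply (29) with Lyapunov's central limit theorem, or with Chebyshev's inequality if $\sigma=0$. In this iterated limit the left sides of (31) converge jointly to $\frac12\mu_0\xi_v^2e^{\sigma G_v-\sigma^2/2}$, $v\le r$. Here the $G_v$ are independent standard normal variables, independent of $(\xi_v)$. These limits have no atoms, and the right sides of (31) tend to 1 in probability. Finally, (30) allows $r\to\infty$ and shows that the limiting count is finite.

**Result 3.** *Assume (28). If $\sigma=\infty$, then $N_k(n)$ converges in distribution to a Poisson variable of mean $\mu_0$. If $\sigma<\infty$, it converges in distribution to the almost surely finite count*

$$
\#\big\{v\ge1:\ \mu_0\,\xi_v^2\,e^{\sigma G_v-\sigma^2/2}\ge2\big\}.
$$

For $m\ll\log n$, Results 2 and 3 applied along subsequences give

$$
\sup_k\big|\mathbb P(M_n<k)-e^{-nQ_k}\big|\to0 .
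$$

For $m\gg\log n$, fix $u>0$ and take the least $k$ with $ke^{k/(2m)}\ge u\sqrt n$. Then (26) gives $nQ_k\to2/u^2$, and therefore

$$
\frac{M_n}{\sqrt n}\,e^{M_n/(2m)}\ \xrightarrow{\ d\ }\ \max_v\xi_v . \tag{32}
$$

The limit in (32) is the one found by Móri [8] for the BA tree. The two regimes are separated by the boundedness or divergence of $\Lambda_1$. This is a finite-size counterpart of the inverse-square criterion for persistent hubs under a fixed attachment function [19,20].

Our last question is how large $m$ must be to reproduce the whole BA tree. We measure the difference by total variation distance, as has been done for other attachment models [21,22].

For an upper bound, fix a tree at time $t>m$. Let $\kappa_v$ be the ratio of $\pi_t(d_v)$ to the BA probability $d_v/(2t-2)$. By (2),

$$
\kappa_v=\frac{2m(t-1)}t\,\mathbb E\frac1{d_v+S'} .
$$

The prefactor lies in $[2m-2,2m]$, and $d_v+\mathbb ES'$ lies in $[2m-2,\,2m-2+d_v]$. Also $\operatorname{Var}S'\le mU_2/t$. Jensen's inequality and the identity used in (13) give

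$$
\frac1{1+d_v/m}\le\kappa_v\le\frac m{m-1}\Big(1+\frac{\operatorname{Var}S'}{m^2}\Big)\le1+\frac{4U_2}{tm}.
$$

The function $\kappa-1-\log\kappa$ is at most $\frac12\log^2\kappa$ for $\kappa\le1$, and at most $\frac12(\kappa-1)^2$ for $\kappa\ge1$. Since $U_2^2\le2tU_3$, the relative entropy of a BA step with respect to a filtered step is

$$
\sum_v\frac{d_v}{2t-2}(\kappa_v-1-\log\kappa_v)\le\frac{CU_3(t)}{tm^2}. \tag{33}
$$

Steps with $t\le m$ contribute nothing. By the chain rule and (6), the relative entropy of the entire histories is at most $Cn^{3/2}/m^2$. Pinsker's inequality then bounds their total variation distance by $Cn^{3/4}/m$.

For the converse we need a statistic that does not use arrival times. Degrees of the neighbors of hubs have been proposed as model diagnostics in [23], and here it suffices to count leaves. Let $\ell_v$ be the number of leaves adjacent to $v$, and put

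$$
X_v=2\ell_v-d_v .
$$

This quantity rises by 1 when $v$ is selected, falls by 2 when an adjacent leaf is selected, and otherwise stays constant. Hence

$$
X_v(t+1)=(1-\pi_t(1))X_v(t)-\beta_t(d_v(t))+R_v(t+1)-R_v(t),
$$

where $R_v$ is a martingale vanishing up to time $t_v$. Put $\Pi_t=\prod_{u=t+1}^{n-1}(1-\pi_u(1))$. Solve the recursion for $X_v-R_v$, and use $\sum_t\pi_t(1)\Pi_t\le1$ and $|X_v(t_v)|\le t_0$. This gives the pathwise bound

$$
|X_v(n)+B_v|\le t_0+2\max_{t\le n}|R_v(t)|,\qquad B_v=\sum_{t=t_v}^{n-1}\beta_t(d_v(t))\,\Pi_t. \tag{34}
$$

In the BA model $B_v=0$.

Let $m=o(n^{3/4})$, and choose $\omega\to\infty$ with $\omega^{14}\le\min(n^{1/4},n^{3/4}/m)$. Consider the event

$$
\mathcal A=\Big\{U_3(n)\le\omega n^{3/2},\quad M_n\ge\sqrt n/\omega,\quad\max_v|X_v(n)|\le3\omega n^{1/4}\Big\},
$$

which depends only on the unlabelled tree.

We first control the martingales, in both models. Let $\tau$ be the first time at which $U_3$ exceeds $\omega n^{3/2}$, or $n$ if that is earlier. Then $U_3(\tau)\le9\omega n^{3/2}$ for large $n$. The number $J_v$ of changes of $X_v$ up to time $\tau$ is at most $2d_v(\tau)$, where unborn nodes have degree zero. Both $\langle R_v\rangle_\tau$ and the sum of conditional sixth moments of the increments are at most a constant times the compensator of $J_v$. The inequalities from [16] quoted in Section 2 give

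$$
\sum_v\mathbb E\max_{t\le\tau}|R_v(t)|^6\le C\sum_v\mathbb EJ_v^3\le C\,\mathbb EU_3(\tau)\le C\omega n^{3/2}.
$$

By Markov's inequality,

$$
\mathbb P\Big(U_3(n)\le\omega n^{3/2},\ \max_v\max_{t\le n}|R_v(t)|>\omega n^{1/4}\Big)\le C\omega^{-5}. \tag{35}
$$

Equations (5), (6), (34) and (35) show that $\mathcal A$ has probability tending to one in the BA model.

In the filtered model put $n'=\lceil n/2\rceil$. By (3) and (4), $\pi_t(k)\le k/t$, so $\mathbb E_tU_4(t+1)\le(1+16/t)U_4(t)$. Thus $U_4(n)\le\omega U_4(n')$ except with probability $C/\omega$. If this inequality and $\mathcal A$ both hold, then

$$
n^2\omega^{-4}\le U_4(n)\le\omega M_{n'}U_3(n)\le\omega^2M_{n'}n^{3/2}.
$$

Some node $v$ therefore has degree $d\ge\sqrt n/\omega^6$ already at time $n'$. For $n'\le t<n$ and large $n$, we have $t\ge2m$ and $\Pi_t\ge t/(n-1)\ge1/2$. By (4),

$$
B_v\ge\frac{cd^2}{d+m}\ge c\min\Big(\frac{\sqrt n}{\omega^6},\frac n{m\omega^{12}}\Big)\ge c\,\omega^2n^{1/4}.
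$$

For large $n$, this is compatible with (34) and $\mathcal A$ only on the event in (35). Hence $\mathcal A$ has probability tending to zero in the filtered model.

**Result 4.** *The total variation distance between the filtered tree and the BA tree on $n$ nodes, grown from the same core, is at most $Cn^{3/4}/m$, even when all arrival times are observed. If $m=o(n^{3/4})$, the distance tends to 1, even when only the unlabelled final trees are observed.*

This last derivation uses only one-step estimates, so it also covers the time-dependent subsets of [6]. Take subset size $\lceil t^\alpha\rceil$ with $0<\alpha<1$. For $\alpha<3/4$ the distance tends to 1. For $\alpha>3/4$ the expectations of (33) are summable, so the distance stays bounded away from 1. In particular, the example $\alpha=1/2$ simulated in [6] can be told apart from the BA tree with vanishing error.

## 5. Conclusion

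The master equation of preferential attachment with information filtering becomes a contraction when it is damped and written for cumulative distributions. Combined with an exponential embedding, this yields the degree distribution of the finite network for every subset size, up to the largest degrees. The decay rate of the tail is exactly $\log(1+1/m)$. Fluctuations of the sampled degree sum, which mean-field theory omits, raise the tail amplitude by a factor $1+(2+o(1))\log^2m/m$.

Different features of the BA model require very different amounts of information. Its limiting degree frequencies are recovered as soon as $m\to\infty$. Its hub fluctuations are recovered, after the change of scale in (32), when $m\gg\log n$. The law of the whole tree is recovered at the threshold $m\asymp n^{3/4}$. We have not determined the limiting distance inside this last window, and all results concern one link per new node, as in [5,6]. These two questions remain for further work.

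## References

[1] R. Pastor-Satorras, A. Vespignani, Phys. Rev. Lett. 86 (2001) 3200.

[2] A.-L. Barabási, R. Albert, Science 286 (1999) 509.

[3] S. Mossa, M. Barthélémy, H.E. Stanley, L.A.N. Amaral, Phys. Rev. Lett. 88 (2002) 138701.

[4] X. Li, G. Chen, Physica A 328 (2003) 274.

[5] H. Štefančić, V. Zlatić, Preferential attachment with information filtering – node degree probability distribution properties, Physica A 350 (2005) 657.

[6] T. Carletti, F. Gargiulo, R. Lambiotte, Preferential attachment with partial information, Eur. Phys. J. B 88 (2015) 18; arXiv:1409.1013.

[7] L. Addario-Berry, L. Eslava, High degrees of random recursive trees, arXiv:1507.05981.

[8] T.F. Móri, Combin. Probab. Comput. 14 (2005) 339.

[9] R.M. D'Souza, P.L. Krapivsky, C. Moore, Eur. Phys. J. B 59 (2007) 535.

[10] Y. Malyshkin, E. Paquette, The power of choice combined with preferential attachment, arXiv:1403.4301.

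[11] J. Haslegrave, J. Jordan, Preferential attachment with choice, arXiv:1407.8421.

[12] S. Janson, Probab. Theory Relat. Fields 134 (2006) 417.

[13] E.A. Peköz, A. Röllin, N. Ross, Joint degree distributions of preferential attachment random graphs, arXiv:1402.4686.

[14] W. Hoeffding, J. Amer. Statist. Assoc. 58 (1963) 13.

[15] B. von Bahr, C.-G. Esseen, Ann. Math. Statist. 36 (1965) 299.

[16] D.L. Burkholder, Ann. Probab. 1 (1973) 19.

[17] K.B. Athreya, S. Karlin, Ann. Math. Statist. 39 (1968) 1801.

[18] A. Rudas, B. Tóth, B. Valkó, Random Struct. Algorithms 31 (2007) 186.

[19] S. Dereich, P. Mörters, Random networks with sublinear preferential attachment: degree evolutions, arXiv:0807.4904.

[20] S. Banerjee, S. Bhamidi, Persistence of hubs in growing random networks, arXiv:2004.13785.

[21] N.R. Peterson, B. Pittel, Distance between two random k-out digraphs, with and without preferential attachment, arXiv:1311.5961.

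[22] S. Bubeck, E. Mossel, M.Z. Rácz, On the influence of the seed graph in the preferential attachment model, arXiv:1401.4849.

[23] Q. Hui, T. Wang, Hub neighbor-degree diagnostics for sparse random graphs, arXiv:2607.26624.
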